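# Moments and large deviations of the secular coefficients of random unitary matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the coefficients $a_n$ of the characteristic polynomial of the circular ensemble of dimension $N$, for arbitrary degree of level repulsion $\beta>0$. Their variance is known exactly. We determine the moments $\mathbb E|a_n|^{2q}$ of every real order $q>0$ up to constant factors, uniformly in $n$ and $N$. Their behaviour changes at $q=\max(\beta/2,\sqrt{\beta/2})$. Above this threshold we obtain asymptotic formulae for the moments and for the corresponding tail probabilities, including those of the middle coefficient. For orders proportional to $N$ the growth rate of the moments is found in closed form. It has a third-order transition and gives the large deviations of $|a_n|$ up to its maximal exponential size.

## 1. Introduction

Dyson's circular ensembles [1] model the spectra of chaotic quantum maps. The coefficients $a_n$ of their characteristic polynomials, called secular coefficients, link these spectra to periodic-orbit expansions. Haake, Kuś, Sommers, Schomerus and Życzkowski [2] calculated the variance of $a_n$ for every dimension $N$ and every $\beta$. They also observed that the distributions develop long tails as $n$ grows.

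Higher moments have since been studied in special regimes. For $\beta=2$, integer $q$ and $N\ge qn$, Diaconis and Gamburd [3] showed that $\mathbb E|a_n|^{2q}$ counts magic squares, so that it grows like $n^{(q-1)^2}$. Najnudel, Paquette and Simm [4] extended the counting formula to all $\beta$ at $N=\infty$ and found its asymptotics for integer $q<\beta/2$. They also determined the typical size of $a_n$ for $\beta\ge2$. For $\beta<2$ they gave upper bounds, which at finite $N$ require $N$ to exceed a power of $n$ and lose logarithmic factors.

For $\beta=2$ and $N=\infty$ the moments with $q<1$ were estimated sharply by Soundararajan and Zaman [5]; see [6] for their asymptotics. Limit laws are known for $\beta>2$ with $n=o(N)$ [7], and for $\beta=2$ with slowly growing $n$ [8]. These laws have infinite moments for $q\ge\beta/2$ and so give no formula for the high moments. The related problem of integrated moduli of the polynomial, in which no oscillation has to be controlled, is treated in [9, 10].

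We here propose to treat all $\beta$, all real orders $q>0$ and all indices $n$ together, and to pass from moments to tails. We use the Szegő recursion for the coefficients, as in [4]. The idea of conditioning in order to compare a coefficient with a mean square is Harper's [11]. The cutting of the circle into arcs in section 3 follows the pattern of Pickands [12], and the passage to the circular Jacobi ensemble is used in [9].

## 2. Moments of secular coefficients

### 2.1. Definitions and results

The eigenphases have a joint density proportional to $\prod_{i<j}|e^{i\varphi_i}-e^{i\varphi_j}|^\beta$. We put $\theta=2/\beta$ and
$$X_N(z)=\prod_{j=1}^N(1+ze^{i\varphi_j})=\sum_{n=0}^Na_nz^n.\tag{2.1}$$
Since $|a_n|=|a_{N-n}|$, we take $2\le n\le N/2$. We also admit $N=\infty$, with $X_\infty(z)=\exp(\sqrt\theta\sum_{k\ge1}\xi_kz^k/\sqrt k)$ and independent standard complex Gaussians $\xi_k$.

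Positive constants $c,C$ may depend on $\beta$ and on other fixed parameters, but not on $n$ or $N$. The sign $\asymp$ denotes equality up to such factors.

The variance found in [2] is
$$\mathbb E|a_n|^2=\binom Nn\frac{\Gamma(n+\theta)\Gamma(N-n+\theta)}{\Gamma(\theta)\Gamma(N+\theta)}.\tag{2.2}$$
To describe the other moments, set
$$q_*=\max\big(1/\theta,\,1/\sqrt\theta\big),\qquad\tau(q)=\theta q^2-2q+1.\tag{2.3}$$
*For every $\beta>0$ and $q>0$, uniformly in $2\le n\le N/2\le\infty$, the moment $\mathbb E|a_n|^{2q}$ lies between constant multiples of*
$$\begin{array}{c|ccc}
&q<q_*&q=q_*&q>q_*\\\hline
\beta>2&n^{q(\theta-1)}&n^{q(\theta-1)}\ln n&n^{\tau(q)}\\
\beta=2&(\ln n)^{-q/2}&1&n^{\tau(q)}\\
\beta<2&n^{2q(\sqrt\theta-1)}(\ln n)^{-3q\sqrt\theta/2}&n^{2q(\sqrt\theta-1)}(\ln n)^{-1/2}&n^{\tau(q)}
\end{array}\tag{2.4}$$

The last column is sharpened in section 3. *If $q>q_*$, $n\to\infty$ and $n/N\to\kappa\in[0,\frac12]$, then*
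$$\mathbb E|a_n|^{2q}\sim K(q,\kappa)\,n^{\tau(q)},\qquad0<K(q,\kappa)<\infty.\tag{2.5}$$
The constant, which also depends on $\beta$, is given by (3.7).

The tail is treated in section 4. *If $\kappa>0$, $\sigma>\max(0,\sqrt\theta-1)$ and $q=(1+\sigma)/\theta$, then*
$$\mathbb P(|a_n|>n^\sigma)\sim\frac{K(q,\kappa)}{2q\sqrt{\pi\theta\ln n}}\;n^{1-(1+\sigma)^2/\theta}.\tag{2.6}$$

In section 5 the order grows with $N$. Let $H(t)=-t\ln t-(1-t)\ln(1-t)$ and
$$\Lambda_0(\lambda)=\tfrac12(1+2\lambda)^2\ln(1+2\lambda)-(1+\lambda)^2\ln(1+\lambda)-\lambda^2\ln(4\lambda).$$
*For $\lambda>0$ and $n/N\to\kappa\in(0,\frac12]$, the quantity $\theta N^{-2}\ln\mathbb E|a_n|^{\beta\lambda N}$ converges to*
$$\Lambda(\lambda,\kappa)=\begin{cases}\lambda(\lambda+\kappa)\,H\!\left(\dfrac\kappa{\lambda+\kappa}\right),&4\kappa(1+\lambda)\le1,\\[3mm]
\Lambda_0(\lambda)-(1+2\lambda)\left[\ln2-H\!\left(\dfrac{1+4\lambda\kappa}{2+4\lambda}\right)\right],&4\kappa(1+\lambda)\ge1.\end{cases}\tag{2.7}$$
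*Moreover, for $0<\sigma<H(\kappa)$,*
$$\theta N^{-2}\ln\mathbb P(|a_n|>e^{\sigma N})\to-\sup_{\lambda>0}\,[2\lambda\sigma-\Lambda(\lambda,\kappa)].\tag{2.8}$$
Growth rates above $H(\kappa)$ cannot occur, since $|a_n|\le\binom Nn$.

### 2.2. Recursion for the coefficients

Let $\eta,\alpha_1,\alpha_2,\dots$ be independent with rotation invariant laws, where $|\eta|=1$ and $\mathbb P(|\alpha_k|^2>t)=(1-t)^{k/\theta}$. Starting from $Q_0=1$, define polynomials through their values on $|z|=1$ by
$$Q_k=Q_{k-1}+\alpha_kz^k\,\overline{Q_{k-1}},\qquad X_N=Q_{N-1}+\eta z^N\,\overline{Q_{N-1}}.\tag{2.9}$$
Killip and Nenciu [13] proved that this $X_N$ has the law of (2.1). The laws of all these polynomials are invariant under $z\mapsto e^{it}z$. The coefficients $c_k(j)$ of $Q_k$ obey
$$c_k(j)=c_{k-1}(j)+\alpha_k\overline{c_{k-1}(k-j)},\qquad a_n=c_{N-1}(n)+\eta\,\overline{c_{N-1}(N-n)}.\tag{2.10}$$

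At a fixed point of the circle, each step of (2.9) multiplies the modulus by an independent factor distributed as $|1+\alpha_k|$. For $\operatorname{Re}u>0$ this gives the familiar product (cf. [14])
$$\mathbb E|Q_k(1)|^{2u}=\prod_{l=1}^k\mu_l(u)=k^{\theta u^2}\big(\Omega(u)+o(1)\big),\qquad\mu_l(u)=\frac{\Gamma(1+l/\theta)\Gamma(1+l/\theta+2u)}{\Gamma(1+l/\theta+u)^2}.\tag{2.11}$$
Since $\mu_l=1+\theta u^2/l+O(l^{-2})$, the convergence is locally uniform, and $\Omega$ is continuous and positive on the real axis. The step with $\eta$ contributes the factor $\mu_0(u)$.

Write $\|Y\|_p=(\mathbb E|Y|^p)^{1/p}$. If $p\ge2$ and $(Y,Y')$ has the same law as $(Y,-Y')$, then
$$\max(\|Y\|_p^2,\|Y'\|_p^2)\le\|Y+Y'\|_p^2\le\|Y\|_p^2+(p-1)\|Y'\|_p^2.\tag{2.12}$$
The first inequality follows from the triangle inequality. The second is the uniform smoothness inequality for $L^p$ [15].

Now let $m=\lfloor n/2\rfloor$, let $\mathbb E_m$ be the average at fixed $\alpha_1,\dots,\alpha_m$, and put $S=\sum_j|c_m(j)|^2$. Fix $p\ge2$ and define $f_k(j)=(\mathbb E_m|c_k(j)|^p)^{2/p}$ for $k\ge m$. Because $\|\alpha_k\|_p^2\le C/k$, there is a constant $D$ with
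$$f_{k-1}(j)\le f_k(j)\le f_{k-1}(j)+\frac Dk\,f_{k-1}(k-j).\tag{2.13}$$
Summing over $j$, or over $k$ with $c_k(j)=0$ for $k<j$, we obtain
$$\sum_jf_k(j)\le(k/m)^DS,\qquad f_k(j)\le\frac Dj\sum_{i=0}^{k-j}f_k(i)\quad(j>m).\tag{2.14}$$

Take $J\ge n$ and $A_k=\sum_{j=0}^Jf_k(j)$. For $k\ge2J$ and $0\le j\le J$, the second bound in (2.14) gives $f_{k-1}(k-j)\le2DA_{k-1}/k$. Hence
$$A_k\le\big(1+2D^2(J+1)/k^2\big)A_{k-1}.$$
The product of these factors over $k\ge2J$ is bounded independently of $J$. With the first bound in (2.14) it follows that
$$\sup_k\sum_{j=0}^Jf_k(j)\le C(J/n)^DS.\tag{2.15}$$

Each $c_k(j)$ is thus a martingale bounded in every $L^p$, with a limit $c_\infty(j)$. This is also the limit of $a_j$ as $N\to\infty$. The traces converge to independent Gaussians [16], so $Q_\infty=\sum_jc_\infty(j)z^j$ has the law of $X_\infty$.

The choice $J=n$ yields
$$f_k(n)\le CS/n\quad(k\le2n),\qquad f_{k-1}(k-n)\le CS/k\quad(k\ge2n).$$
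Applying (2.12) to the increments in (2.10), we find that the squared conditional $L^p$ norms of $a_n$ and of $a_n-c_\infty(n)$ are at most $CS/n$ and $CS/N$, respectively.

For $p=2$ the increments are orthogonal. Since $n+m<N$,
$$\mathbb E_m|a_n|^2\ge\sum_{k=n}^{n+m}\frac\theta{k+\theta}|c_m(k-n)|^2\ge cS/n.$$
Hölder's inequality extends the upper bounds for $p\ge2$ and this lower bound to all orders. For every $q>0$ we thus have
$$\mathbb E_m|a_n|^{2q}\asymp(S/n)^q,\qquad\mathbb E_m|a_n-c_\infty(n)|^{2q}\le C(S/N)^q.\tag{2.16}$$

### 2.3. Reduction to a Gaussian field

On the circle $\mathbb R/n\mathbb Z$, with distance $|x-y|$, define
$$h_k(x)=\ln\big|Q_k(e^{-1/n+2\pi ix/n})\big|^2.$$
The field $h=h_\infty$ is centred Gaussian, with
$$\mathbb E\,h(x)h(y)=-2\theta\ln\big|1-e^{-2/n+2\pi i(x-y)/n}\big|=2\theta\ln\frac n{1+|x-y|}+O(1).\tag{2.17}$$
We write $Z(I)=\int_Ie^{h}dx$ for an arc $I$, and $Z_n$ for the integral over the whole circle.

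Inside the unit disc $Q_k/Q_{k-1}=1+\alpha_kb$, where $b$ is a Blaschke product determined by the earlier $\alpha$'s. Averaging over the phase of $\alpha_k$ shows that $h_k(x)$ is a martingale. For bounded positive weights $w,w'$ and $s,t\ge0$, the functional $F(g)=(\int we^g)^s(\int w'e^g)^t$ is log-convex in $g$, hence convex. Jensen's inequality therefore gives
$$F(h_m)\le\mathbb E_mF(h).\tag{2.18}$$
The passage to $k=\infty$ is justified by (2.15), which shows that $\sum_j|c_k(j)-c_\infty(j)|^2e^{-2j/n}$ tends to zero in every $L^p$.

Parseval's identity gives $nS\asymp\int e^{h_m}$ and $Z_n=n\sum_j|c_\infty(j)|^2e^{-2j/n}$. Hence $\mathbb E_mZ_n^q\asymp(nS)^q$: the lower bound is (2.18), and the upper bound follows from (2.15) and Minkowski's inequality. Together with (2.16), this gives
$$\mathbb E|a_n|^{2q}\asymp n^{-q}\,\mathbb ES^q\asymp n^{-2q}\,\mathbb EZ_n^q.\tag{2.19}$$
The dimension $N$ has dropped out. The moments of $Z_n$ are estimated in the appendix, which completes the proof of (2.4).

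## 3. Asymptotic form of the high moments

We fix $q>q_*$, write $p=2q$, and first assume $\kappa>0$. We shall show that the moment is nearly additive over long arcs, and then take the limit on a single arc.

Choose a real Schwartz function $\psi$ with $\int\psi=1$ whose transform $\int\psi(x)e^{-2\pi i\xi x}dx$ vanishes for $|\xi|>\frac14$. For an arc $I\subset\mathbb R/n\mathbb Z$, let $\chi_I$ be the convolution of $\psi$ with the periodic indicator of $I$, and put
$$Y_I=\int_0^n\chi_I(x)\,X_N(e^{2\pi ix/n})\,e^{-2\pi ix}\,dx.\tag{3.1}$$
This is additive in $I$, and the whole circle gives $na_n$. The law of $|Y_I|$ depends only on the length of $I$.

The function $\chi_I$ is a real trigonometric polynomial of degree at most $n/4$. The coefficients of $\chi_IQ_k$ therefore obey (2.10) and (2.13) as well. Let $S_I$ be the sum of their squared moduli at $k=m$. Those of index $j\ge n$ vanish at $k=m$, so for them
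$$f_{N-1}(j)\le\frac Dm\sum_if_{N-1}(i)\le\frac Dm\Big(\frac Nm\Big)^DS_I.$$
Taking $j=n$ and $j=N-n$ gives $\mathbb E_m|Y_I|^{2s}\le C(nS_I)^s$ for every $s>0$.

Parseval's identity on the circle of radius $e^{-1/n}$ shows that
$$nS_I\le C\int|\chi_I(x+i/2\pi)|^2e^{h_m(x)}dx\le C\int w_Ie^{h_m},$$
where $w_I(x)=(1+\operatorname{dist}(x,I))^{-2/\min(1,q)}$. The Cauchy–Schwarz inequality and (2.18) now yield, for $s,t\ge0$,
$$\mathbb E|Y_I|^{2s}|Y_J|^{2t}\le C\,\mathbb E\Big(\int w_Ie^h\Big)^s\Big(\int w_Je^h\Big)^t.\tag{3.2}$$

Let $I,J$ be disjoint arcs with lengths in $[L/2,L]$, where $L\ge2$. Let $s,t>0$ with $s+t=q$. We claim that for some $\epsilon>0$
$$\mathbb E|Y_I|^{2s}|Y_J|^{2t}\le Cn^{\theta q^2}L^{1-\epsilon}.\tag{3.3}$$

To see this, cut each arc into $M=\lceil L^\delta\rceil$ equal pieces, with $0<\delta\le\frac12$, and put $\ell=L/M$. By (A.1) and (A.3), an arc $A$ of length $|A|\ge1$ has $\mathbb EZ(A)^q\le C|A|n^{\theta q^2}$. The $q$th moment of $\int w_Ie^h$ is therefore at most $CLn^{\theta q^2}$. The part contributed by the two end pieces and by the exterior of $I$ has $q$th moment at most $C\ell n^{\theta q^2}$, as one sees by covering the exterior with unit arcs. By Hölder's inequality, all terms in (3.2) that involve such a part total at most
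$$Cn^{\theta q^2}LM^{-\min(s,t)/q}.$$

An inner piece of $I$ and an inner piece of $J$ are at distance at least $\ell$. By (A.2) the remaining term is at most
$$CM^{q+2}(n/\ell)^{\theta q^2}\,\mathbb EZ_\ell^s\;\mathbb EZ_\ell^t.$$
Choose $q'$ with $\max(q_*,s,t)<q'<q$. Then
$$\mathbb EZ_\ell^s\,\mathbb EZ_\ell^t\le(\mathbb EZ_\ell^{q'})^{q/q'}\le C\ell^{1+\theta q^2-\gamma},\qquad\gamma=q(q-q')\Big(\theta-\frac1{qq'}\Big)>0.$$
The remaining term is thus at most $Cn^{\theta q^2}M^{q+1+\gamma}L^{1-\gamma}$, and a small $\delta$ proves (3.3).

Let $u$ have real part $q$ and bounded imaginary part, and let $\nu=\min(1,q)$. For complex $y,y'$,
$$\big||y+y'|^{2u}-|y|^{2u}-|y'|^{2u}\big|\le C\big(|y|^{p-\nu}|y'|^\nu+|y|^\nu|y'|^{p-\nu}\big).\tag{3.4}$$
Indeed, for $|y'|\le|y|$ the left side is at most $C|y|^{p-1}|y'|+|y'|^p$.

Suppose that $n/L$ is an integer. Split the $n/L$ consecutive arcs of length $L$ into two groups as equal as possible, and repeat this within each group. Generation $j$ has at most $2^j$ splittings. By (3.3) and (3.4), each changes the sum of the moments by at most $Cn^{\theta q^2}(n/2^j)^{1-\epsilon}$. Summing over $2^j\le n/L$ and writing $Y_L=Y_{[0,L]}$, we get
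$$\Big|\mathbb E|na_n|^{2u}-\frac nL\,\mathbb E|Y_L|^{2u}\Big|\le CL^{-\epsilon}n^{1+\theta q^2}.\tag{3.5}$$

We turn to the single arc. Unfolding (3.1) gives an integral over $\mathbb R$ with the weight $\chi_L=\psi*1_{[0,L]}$. Every polynomial $P$ of degree at most $N$ satisfies
$$\Big(\int_{\mathbb R}|\chi_L(x)P(e^{2\pi ix/n})|\,dx\Big)^p\le CL^p\int_{\mathbb R}|\chi_L(x)|^{\min(1,p)}\,|P(e^{2\pi ix/n})|^p\,dx.\tag{3.6}$$
For $p\ge1$ this is Hölder's inequality. For $p<1$ it is the Plancherel–Pólya–Nikolskii inequality, which bounds the $L^1$ norm of a function with Fourier support in a fixed interval by its $L^p$ norm [17].

Let $\mathbb P^*$ be the ensemble reweighted by $|X_N(1)|^p$, that is, the circular Jacobi ensemble. Li and Valkó [18] proved that under $\mathbb P^*$ the functions
$$\zeta_N(y)=X_N(e^{2\pi iy/N})/X_N(1)$$
converge in law, locally uniformly, to a random entire function $\zeta$ with $\zeta(0)=1$.

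We need convergence of moments as well. Rotation invariance of the original ensemble gives
$$\mathbb E^*|\zeta_N(y)|^p=1,\qquad\mathbb E^*\big[|\zeta_N(y)|^p;\,|\zeta_N(y)|>T\big]=\mathbb P^*\big(|\zeta_N(-y)|<1/T\big).$$
Apply (3.6) at fixed $L$ with $x\chi_L(x)$ in place of $\chi_L(x)$. The first identity then shows that the range $|x|>R$ contributes $O(1/R)$ in probability to $Y_L/X_N(1)$. Hence this ratio converges in law.

The upper limit of the second expression is at most $\mathbb P(|\zeta(-y)|\le1/T)$. This tends to zero as $T\to\infty$ for almost every $y$, because the zeros of $\zeta$ are isolated. The right side of (3.6), with $P=X_N/X_N(1)$, is therefore uniformly integrable. It follows that $\mathbb E^*|Y_L/X_N(1)|^p$ converges.

The same argument applies when $L$ is replaced by $n/\lfloor n/L\rfloor$, which tends to $L$. Insert this value in (3.5), use (2.11), and let first $n$ and then $L$ tend to infinity. The upper and lower limits of $n^{-\tau(q)}\mathbb E|a_n|^{2q}$ coincide, and both equal
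$$K(q,\kappa)=\frac{\mu_0(q)\Omega(q)}{\kappa^{\theta q^2}}\;\lim_{L\to\infty}\frac1L\,\mathbb E\Big|\int_{\mathbb R}\chi_L(x)\,\zeta(x/\kappa)\,e^{-2\pi ix}dx\Big|^{2q}.\tag{3.7}$$
The constant is positive and finite by (2.4).

Finally, (2.16) and (2.19) give $\mathbb E|a_n-c_\infty(n)|^{2q}\le C(n/N)^qn^{\tau(q)}$. For all $N\ge Jn$, the normalized moment therefore differs from its value at $N=Jn$ by an amount that tends to zero uniformly as $J\to\infty$. This proves (2.5) for $\kappa=0$, with $K(q,0)=\lim_{\kappa\to0}K(q,\kappa)$.

## 4. Tails of the distributions

To prove (2.6) we need a local limit theorem for $\ln|a_n|$ in a reweighted ensemble. We obtain it by splitting off an independent factor. The hypothesis on $\sigma$ means precisely that $q>q_*$. We keep $p=2q$ and $\kappa>0$.

Choose $L\asymp(\ln n)^{1/\epsilon}$ with $n/L$ an integer, and let $k=\lfloor n/(\ln n)^B\rfloor$ with a large constant $B$. For $|z|=1$, the steps of (2.9) after the $k$th compose to a real-linear map $T_z$ of $\mathbb C$. This map is independent of $Q_k$, and $X_N(z)=T_zQ_k(z)$. We compare $X_N$ with the polynomial
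$$\tilde X(z)=T_zQ_k(1).$$

By (2.11), $\mathbb E|T_zy|^p\le C|y|^p(n/k)^{\theta q^2}$ for fixed $y\in\mathbb C$. Bernstein's inequality $\int_{|z|=1}|P'|^p\le k^p\int_{|z|=1}|P|^p$ holds for polynomials of degree at most $k$ and all $p>0$ [19]. Together with Taylor's series and rotation invariance it gives
$$\mathbb E|Q_k(e^{it})-Q_k(1)|^p\le C|kt|^p\,k^{\theta q^2}.$$
For $|kt|>1$ this bound follows directly from (2.11). If $\tilde Y$ is formed from $\tilde X$ as $Y_L$ is from $X_N$, then (3.6) yields
$$\mathbb E|Y_L-\tilde Y|^p\le CLn^{\theta q^2}(L^2k/n)^p.$$
On the other hand $\mathbb E|Y_L|^p\le CLn^{\theta q^2}$, by (3.2).

The phase of $Q_k(1)$ can be absorbed into $\eta$ and the later $\alpha$'s. Thus $\tilde Y=Q_k(1)Y'$ with $Y'$ independent of $Q_k$. For large $B$, equations (3.4) and (3.5) and Hölder's inequality now give
$$\mathbb E|na_n|^{2u}=\frac nL\,\mathbb E|Q_k(1)|^{2u}\;\mathbb E|Y'|^{2u}+O\Big(\frac{n^{1+\theta q^2}}{\ln n}\Big),\tag{4.1}$$
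uniformly for $u=q+iv/2$ with bounded real $v$.

Setting $u=q$ and using (2.4) shows that $\mathbb E|Y'|^p\ge c$. Minkowski's inequality and (2.11) show that $\mathbb E|Y'|^{p+1}\le(\ln n)^C$. After reweighting by $|Y'|^p$, the mean of $|Y'|^{-p}$ is therefore bounded, and the mean of $|Y'|$ is at most a power of $\ln n$. Hence $\ln|Y'|/\sqrt{\ln n}\to0$ in probability under that weight.

Let $\hat{\mathbb E}$ be the average reweighted by $|a_n|^p$, and put
$$R=\ln|a_n|-\sigma\ln n=\ln|na_n|-\theta q\ln n.$$
From (4.1) and (2.11),
$$\hat{\mathbb E}\,e^{ivR}=k^{-\theta v^2/4}\,\omega_n(v)+O(1/\ln n),$$
where $\omega_n$ is locally uniformly bounded and $\omega_n(v/\sqrt{\ln n})\to1$ for each $v$.

Let $G$ be continuous and integrable, with a compactly supported Fourier transform. Fourier inversion and dominated convergence give
$$\sqrt{\pi\theta\ln n}\;\hat{\mathbb E}\,G(R)\to\int G(y)\,dy.\tag{4.2}$$
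The function $G_0(y)=e^{-py}1_{y>0}$ has majorants and minorants of this kind whose integrals are arbitrarily close to $1/p$ [20]. So (4.2) holds for $G_0$ too. Since
$$\mathbb P(|a_n|>n^\sigma)=n^{-p\sigma}\,\mathbb E|a_n|^p\;\hat{\mathbb E}\,G_0(R)$$
and $\tau(q)-p\sigma=1-\theta q^2$, formula (2.6) follows from (2.5).

## 5. Moments whose order grows with the dimension

Now let $p=\beta\lambda N=2\lambda N/\theta$. We first evaluate the moments of $Q_l(r)$ for $0<r\le1$. Their growth at $r=1$ is known [21, 22], and for $\beta=2$ the case $r<1$ is closely related to [23]. The following derivation covers all cases.

By (2.9), step $k$ multiplies the vector $\big(Q_{k-1}(r),\,r^{k-1/2}\,\overline{Q_{k-1}(1/r)}\big)$ by the Hermitian matrix
$$\begin{pmatrix}1&\alpha_k\sqrt r\\\overline{\alpha_k}\sqrt r&r\end{pmatrix}.$$
Its norm is its larger eigenvalue $\rho=\rho(|\alpha_k|)\in[1,1+r]$, which satisfies $1-|\alpha_k|^2=\rho(1+r-\rho)/r$. We claim that for $l/N\to T\in(0,1]$
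$$\frac\theta{N^2}\ln\mathbb E|Q_l(r)|^p\to\Phi_T(r)=\int_0^T\phi(t,r)\,dt,\qquad\phi(t,r)=\sup_{0\le a<1}\big[2\lambda\ln\rho(a)+t\ln(1-a^2)\big].\tag{5.1}$$

For the upper bound use $|Q_l(r)|\le\sqrt2\prod_{k\le l}\rho(|\alpha_k|)$. Integration by parts against the law of $|\alpha_k|$ gives
$$\mathbb E\rho(|\alpha_k|)^p\le(1+p)\exp\big(N\phi(k/N,r)/\theta\big).$$

For the lower bound take a step function $a(t)$ with values in $(0,1)$, and require $|\alpha_k-a(k/N)|\le N^{-2}$ for all $k\le l$. The logarithm of the probability of this event is
$$\frac{N^2}\theta\int_0^Tt\ln(1-a(t)^2)\,dt+o(N^2).$$
On this event the matrix product differs from the one with $\alpha_k=a(k/N)$ by $O(1/N)$ times the product of the norms. The latter matrix product consists of a fixed number of powers of symmetric matrices with positive entries. By the Perron–Frobenius theorem, $|Q_l(r)|\ge c\prod_k\rho(a(k/N))$. Optimizing over $a$ proves (5.1).

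The supremum in (5.1) is attained at $\rho=\max\big(1,(1+r)(2\lambda+t)/(2\lambda+2t)\big)$. Thus $\phi=0$ when $t(1-r)\ge2\lambda r$, and otherwise
$$\phi=2(\lambda+t)\ln\frac{1+r}2-t\ln r+t\ln t+(t+2\lambda)\ln(t+2\lambda)-2(t+\lambda)\ln(t+\lambda).$$
In particular $r\partial_r\phi=[2\lambda r-t(1-r)]_+/(1+r)$, so $r\Phi_T'(r)$ increases continuously and strictly from $0$ to $\lambda T$. Integration gives
$$\Phi_1(r)=\begin{cases}-\lambda^2\ln(1-r^2),&r\le1/(1+2\lambda),\\ \Lambda_0(\lambda)+(1+2\lambda)\ln\frac{1+r}2-\frac12\ln r,&r\ge1/(1+2\lambda).\end{cases}\tag{5.2}$$

We now extract the coefficient. Cauchy's formula, Minkowski's inequality and rotation invariance give
$$\|c_l(j)\|_p\le r^{-j}\|Q_l(r)\|_p,\qquad\|a_n\|_p\le r^{-n}\|X_N(r)\|_p\le2r^{-n}\|Q_{N-1}(r)\|_p.\tag{5.3}$$
The upper limit of $\theta N^{-2}\ln\mathbb E|a_n|^p$ is therefore at most
$$\min_{0<r\le1}\,[\Phi_1(r)-2\lambda\kappa\ln r].$$
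The minimum lies at $r^2=\kappa/(\lambda+\kappa)$ on the first branch of (5.2), and at $r/(1+r)=(1+4\lambda\kappa)/(2+4\lambda)$ on the second. Its value is (2.7).

For the converse take $T<1$ close to $1$, and put $l=\lfloor TN\rfloor$ and $\kappa'=\kappa-\frac34(1-T)$. Then $0<\kappa'<T/2$, so there is an $r<1$ with $r\Phi_T'(r)=2\lambda\kappa'$. Some index $j\le l$ satisfies
$$r^j\|c_l(j)\|_p\ge\|Q_l(r)\|_p/N.$$
If $\tilde\kappa$ is a limit point of $j/N$, then (5.1) and (5.3) force $r$ to minimize $\Phi_T(r)-2\lambda\tilde\kappa\ln r$. Hence $j/N\to\kappa'$.

Two reflections in (2.10) carry the index $j$ exactly to $n$. The number $k=N-n+j$ satisfies $l<k<N$ for large $N$, and the first inequality in (2.12) gives
$$\|a_n\|_p\ge\|c_{N-1}(N-n)\|_p\ge\|c_k(N-n)\|_p\ge\|\alpha_k\|_p\,\|c_l(j)\|_p\ge cN^{-3/2}r^{-j}\|Q_l(r)\|_p.$$
The lower limit is thus at least
$$\Phi_T(r)-2\lambda\kappa'\ln r\ge\Lambda(\lambda,\kappa')-2\lambda(1-T)\ln2.$$
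Letting $T\to1$ proves (2.7).

The function $\Lambda$ is convex in $\lambda$, being a limit of convex functions. It is continuously differentiable, because $\partial_\lambda\phi=2\ln\rho$ is continuous and the minimizing $r$ is unique. Also $\Lambda/\lambda$ tends to $0$ as $\lambda\to0$ and to $2H(\kappa)$ as $\lambda\to\infty$.

The usual Gärtner–Ellis argument now gives (2.8). The upper bound is Markov's inequality. For the lower bound choose $\lambda$ with $\partial_\lambda\Lambda=2\sigma'$, where $\sigma<\sigma'<H(\kappa)$. After reweighting by $|a_n|^p$, the variable $N^{-1}\ln|a_n|$ concentrates at $\sigma'$. Undoing the weight and letting $\sigma'\downarrow\sigma$ completes the proof.

The two expressions for $r\Phi_1'(r)$ from (5.2) differ by $(1-(1+2\lambda)r)^2/(2-2r^2)$, which has a double zero at the junction. So $\Lambda$ has two continuous derivatives in $\kappa$, and its third derivative jumps on the curve $4\kappa(1+\lambda)=1$.

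## 6. Remarks on the canonical ensembles

For the orthogonal ensemble, $\beta=1$, the threshold is $q_*=1/\sqrt2$, so the variance is already a high moment. It has order $n$, whereas the mean modulus is
$$\mathbb E|a_n|\asymp n^{\sqrt2-1}(\ln n)^{-3\sqrt2/4}.$$
Comparison with (2.2) gives $K(1,\kappa)=(1-\kappa)^{\theta-1}/\Gamma(\theta)$ for all $\beta<2$. For $\beta=1$ and $\kappa>0$ it follows that
$$\mathbb P(|a_n|>n)\sim\frac{1-\kappa}{2n\sqrt{2\pi\ln n}}.$$
By section 4, the variance is carried by the rare matrices with $|a_n|=n^{1+o(1)}$.

For the unitary ensemble $\mathbb E|a_n|^4=n+1$, because the tensor square of the $n$th exterior power is a sum of $n+1$ inequivalent irreducible representations. Hence $K(2,\kappa)=1$, and for $\kappa>0$
$$\mathbb P(|a_n|>n)\sim\frac1{4n^3\sqrt{\pi\ln n}}.$$
For the symplectic ensemble the fourth moment lies exactly at the threshold, and $\mathbb E|a_n|^4\asymp n^{-1}\ln n$.

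We have no closed form for $K(q,\kappa)$ in general. For $q\le q_*$ our argument determines the order of the moments but not their leading constants.

## Appendix. Moments of the Gaussian integral

By (2.19) we must show that $\mathbb EZ_n^q$ is comparable to $n^{2q}$ times the entry of (2.4). The phases of such integrals were described in [24], and critical moments of subcritical chaos were studied in [25]. The arguments below use standard tools of that subject. We define $Z_L$ for real $L\ge1$ by the same covariance (2.17).

**Comparison of fields.** Let $F$ be as in (2.18), with non-negative weights. Suppose that two centred Gaussian fields have covariances differing by at most $C$. Take them independent and put $g_y=\sqrt{1-y}\,g_0+\sqrt y\,g_1$. The second functional derivative of $F$ has total variation at most a constant times $F$. Gaussian integration by parts therefore gives $|\partial_y\mathbb EF(g_y)|\le C\,\mathbb EF(g_y)$, so $\mathbb EF(g_0)\asymp\mathbb EF(g_1)$.

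Let $I$ be an arc of length $L\in[1,n]$. On half of $I$, compare $h$ with the field of circumference $L$ plus an independent Gaussian constant of variance $2\theta\ln(n/L)$. This gives
$$\mathbb EZ(I)^s\asymp(n/L)^{\theta s^2}\,\mathbb EZ_L^s.\tag{A.1}$$
In particular, estimates for integer circumferences extend to real ones.

Next let $A,A'$ be arcs of length at most $\ell$ at distance $d\ge\ell\ge1$. Compare $h$ on them with two independent fields of circumference $2\ell$, shifted by Gaussian constants of variance $2\theta\ln(n/\ell)$ and covariance $2\theta\ln(n/d)$. This gives
$$\mathbb EZ(A)^sZ(A')^t\le C(n/\ell)^{\theta(s+t)^2}\,\mathbb EZ_\ell^s\;\mathbb EZ_\ell^t.\tag{A.2}$$

We also use Kahane's inequality [26]. If $\operatorname{Cov}g_0\le\operatorname{Cov}g_1+C$ and $W_i=\int e^{g_i-\operatorname{Var}g_i/2}d\mu$, then $\mathbb EW_0^s\le C\,\mathbb EW_1^s$ for $s\ge1$ or $s<0$. For $0<s<1$ the two fields exchange roles.

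One comparison field lives on a binary tree of depth $d=\lfloor\log_2n\rfloor$, whose leaves are identified with equal arcs. Its value $\tilde h_v$ at a vertex $v$ is the sum of independent centred Gaussians of variance $2\theta\ln2$ along the path to $v$. Its covariance is at most (2.17) plus a constant.

**The case $\theta<1$, $q\le1/\theta$.** The variable $W=Z_n/\mathbb EZ_n$, where $\mathbb EZ_n\asymp n^{1+\theta}$, is a conditional expectation of the total mass of the limiting chaos. The Fyodorov–Bouchaud formula, proved in [27], therefore gives
$$\mathbb EW^s\le\frac{\Gamma(1-\theta s)}{\Gamma(1-\theta)^s},\qquad1\le s<1/\theta.$$
With Hölder's inequality this shows $\mathbb EW^q\asymp1$ for all $q<1/\theta$.

For $q=1/\theta$, interpolate between $s=q-1/\ln n$ and the trivial bound $\mathbb EW^{q+1}\le n^C$. The result is $\mathbb EW^q\le C\ln n$.

For the lower bound let $\tilde W_d$ be the sum of $e^{\tilde h_v}$ over the leaves, normalized to mean one. Then $\tilde W_{d+1}=U+U'$, with independent identically distributed terms and $2\,\mathbb EU^q=\mathbb E\tilde W_d^q$. We have $\mathbb EU=\frac12$, and by Kahane's inequality $U$ has a bounded moment of some order above one. Thus $\mathbb P(U>c)\ge c$, and
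$$\mathbb E\tilde W_{d+1}^q-\mathbb E\tilde W_d^q=\mathbb E[(U+U')^q-U^q-U'^q]\ge c.$$
Kahane's inequality now gives $\mathbb EW^q\ge c\ln n$.

**The case $\theta=1$, $q\le1$.** For $N=\infty$ and $\frac12\le q\le1$ it is proved in [5] that
$$\mathbb E|a_n|^{2q}\asymp\big(1+(1-q)\sqrt{\ln n}\big)^{-q}.$$
Hölder's inequality covers smaller $q$, and (2.19) transfers the estimate to $Z_n$ and to all $N$.

**The case $q>q_*$.** Here we need
$$\mathbb EZ_n^q\asymp n^{1+\theta q^2}.\tag{A.3}$$
Cutting the circle into unit arcs and using (A.1) gives the upper bound for $q\le1$ and the lower bound for $q\ge1$.

For the upper bound with $q>1$ we use induction on $\lceil q\rceil$. Put $s=q-1$. A Gaussian shift gives
$$\mathbb EZ_n^q=n\,\mathbb E\big[e^{h(0)}Z_n^s\big]\le Cn^{1+\theta}\,\mathbb E\Big(\sum_j(n/2^j)^{2\theta}Z(I_j)\Big)^s,$$
where $I_j$ is the arc of length $\min(2^j,n)$ centred at $0$ and $0\le j\le\lceil\log_2n\rceil$. By (A.1), the $s$th moment of the $j$th term is at most $Cn^{\theta(q^2-1)}u_j$, where
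$$u_j=2^{-j\theta(q^2-1)}\,\mathbb EZ_{2^j}^s.$$
If $s\le\max(1,1/\theta)$, Jensen's inequality or the first case gives $u_j\le C(j+1)2^{js(1-\theta q)}$. Otherwise the induction hypothesis gives $u_j\le C2^{j(1-2\theta s)}$. Both bounds decay geometrically. Minkowski's inequality, or subadditivity when $s<1$, completes the step.

For the lower bound it remains to treat $\theta>1$ and $q<1$, and we include $q=q_*$. By comparison of fields, $Z_n$ may be replaced by the sum of $e^{h(x)}$ over integer $x$. We have
$$\Big(\sum_xe^{h(x)}\Big)^q\ge\max_xe^{qh(x)}\ge\frac{\sum_xe^{2qh(x)}}{\sum_ye^{qh(y)}}.$$
Put $g(y)=h(y)-h(0)$. Stationarity and a Gaussian shift give
$$\mathbb EZ_n^q\ge cn^{1+\theta q^2}\,\mathbb E\Big(\sum_ye^{qg(y)-q^2\operatorname{Var}g(y)/2}\Big)^{-1}.$$
By (2.17), the covariance of $g(y)$ and $g(y')$ is at least $2\theta\min(j_y,j_{y'})-C$, where $j_y=\lfloor\ln(1+|y|)\rfloor$. Let $B_j$ be a centred Gaussian walk with step variance $2\theta$ and $B_0=0$. Kahane's inequality yields
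$$\mathbb EZ_n^q\ge cn^{1+\theta q^2}\,\mathbb E\,\Sigma^{-1},\qquad\Sigma=\sum_{0\le j\le\ln n}e^{-qB_j-(\theta q^2-1)j}.\tag{A.4}$$
For $\theta q^2>1$ the infinite series converges almost surely, and (A.3) follows.

**The case $\theta>1$, $q=1/\sqrt\theta$.** For a centred Gaussian walk let $\mathcal A_j$ be the event $\min_{i\le j}B_i\ge0$. We use the classical estimates [28]
$$\mathbb P(\mathcal A_j)\asymp(j+1)^{-1/2},\qquad\mathbb E[e^{-sB_j};\mathcal A_j]\le C(j+1)^{-3/2}\quad(s>0).\tag{A.5}$$
With $J=\lfloor\ln n\rfloor$ they give
$$\mathbb E[\Sigma;\mathcal A_J]\le C\sum_{j\le J}(j+1)^{-3/2}(J-j+1)^{-1/2}\le C(J+1)^{-1/2}.$$
Here we also used that a walk started at $y\ge0$ stays non-negative for $j$ steps with probability at most $C(1+y)(j+1)^{-1/2}$ [28]. By the Cauchy–Schwarz inequality,
$$\mathbb E\,\Sigma^{-1}\ge\frac{\mathbb P(\mathcal A_J)^2}{\mathbb E[\Sigma;\mathcal A_J]}\ge c(J+1)^{-1/2}.$$
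Thus (A.4) gives $\mathbb EZ_n^q\ge cn^2(\ln n)^{-1/2}$.

For upper bounds put $V_v=2|v|\ln2-\tilde h_v/\sqrt\theta$, where $|v|$ is the generation of $v$. For all $q<1$, Kahane's inequality gives
$$\mathbb EZ_n^q\le Cn^{2q\sqrt\theta}\,\mathbb E\Big(\sum_{|v|=d}e^{-\sqrt\theta V_v}\Big)^q.\tag{A.6}$$
At $q=1/\sqrt\theta$ the last power is at most $(\sum_ve^{-bV_v})^{1/b}$, where $b=\min(\sqrt\theta,\frac54)$.

Group the leaves by the ancestor at which $V$ is smallest along their path. Apply subadditivity of $y^{1/b}$ to the groups and Jensen's inequality within each group. Under the weight $e^{-V_v}$, summed over a generation, the path to $v$ is a centred Gaussian walk. Hence
$$\mathbb E\Big(\sum_ve^{-bV_v}\Big)^{1/b}\le\sum_{j=0}^d\mathbb P\big(B_j=\min_{i\le j}B_i\big)\;\mathbb E\big[e^{-(b-1)B_{d-j}};\mathcal A_{d-j}\big]^{1/b}.$$
By time reversal and (A.5), the right side is at most
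$$C\sum_{j=0}^d(j+1)^{-1/2}(d-j+1)^{-6/5}\le Cd^{-1/2}.$$
This matches the lower bound.

**The case $\theta>1$, $q<1/\sqrt\theta$.** For $b>1$ and $\delta>0$ one has, uniformly in $d$,
$$\mathbb P\Big(d^{3b/2}\sum_{|v|=d}e^{-bV_v}>y\Big)\le Cy^{-(1-\delta)/b}.$$
This is due to Madaule [29]; see also section 4 of [30]. With $b=\sqrt\theta$ in (A.6) it gives
$$\mathbb EZ_n^q\le Cn^{2q\sqrt\theta}(\ln n)^{-3q\sqrt\theta/2}.$$

Conversely, Chhaibi, Madaule and Najnudel [31] proved that the variables
$$\max_{|z|=1}\ln|X_N(z)|-\sqrt\theta\,\big(\ln N-\tfrac34\ln\ln N\big)$$
are tight. By (2.9) and the Cauchy–Schwarz inequality, $\max_{|z|=1}|X_{m+1}|^2\le4(m+1)S$. So $nS\ge cn^{2\sqrt\theta}(\ln n)^{-3\sqrt\theta/2}$ with probability at least $\frac12$. The matching lower bound follows from (2.19), and all entries of (2.4) are established.
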